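\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{revA}{Theorem~\ref{thm:main} (Revisited)}
\newtheorem*{revB}{Theorem~\ref{thm:junction} (Revisited)}
\newtheorem*{revC}{Theorem~\ref{thm:relaxed} (Revisited)}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\bar\ell}
\newcommand{\tO}{\tilde O}

\title{Directed Network Design with Bounded Distances\\ via Junction Trees and Common Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding a cheapest spanning subgraph of a digraph in which all distances are at most a given bound. Chimani and Spoerhase obtained the ratio $O(n^{1/2+\eps})$ while exceeding the bound by a factor $2+\eps$. We give a randomized $O(n^{14/23+\eps})$-approximation that does not exceed the bound at all; note that $14/23<0.609$. It allows arbitrary costs, arbitrary lengths, and a separate bound for each node pair. The best previous ratio was $\tO(n^{4/5+\eps})$, for polynomially bounded lengths. Our result also improves the ratio $O(n^{2/3+\eps})$ for directed Steiner forest, where there are no lengths.

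We further show that the ratio $O(n^{1/2+\eps})$ requires a violation of only $3/2$, and that violation $2$ permits the ratio $O(n^{\eps})$. For every violation below $3/2$, the problem is at least as hard as directed Steiner forest.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a simple digraph on $n$ nodes. Its edges have non-negative integral costs $c$ and lengths $\ell$, both given in binary. We identify subgraphs with their edge sets and write $\dist_H(u,v)$ for the distance from $u$ to $v$ in $H$. The following problem goes back to Dodis and Khanna~\cite{DK}.

\begin{definition}[Directed Network Design with Bounded Distances]\label{def:all}
Given $G,c,\ell$ and a bound $L$, find a cheapest $H\subseteq E$ such that $\dist_H(u,v)\le L$ for all $u,v\in V$.
\end{definition}

We consider only feasible instances and denote the optimum by $\opt$. A \emph{$(\sigma,\gamma)$-approximation} returns a subgraph of cost at most $\gamma\cdot\opt$ with all distances at most $\sigma L$. Dodis and Khanna gave a $(1,O(n\log L))$-approximation for polynomially bounded lengths. The main theorem of Chimani and Spoerhase~\cite{CS} is a $(2+\eps,O(n^{1/2+\eps}))$-approximation for arbitrary lengths. Later progress concerns a more general problem.

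\begin{definition}[Pairwise Weighted Spanners]\label{def:pair}
Given $G,c,\ell$, a set $D\subseteq V\times V$ and bounds $L_d$ for $d\in D$, find a cheapest $H\subseteq E$ that \emph{settles} each $d=(s,t)\in D$, that is, satisfies $\dist_H(s,t)\le L_d$.
\end{definition}

Grigorescu, Kumar and Lin~\cite{GKL} approximate this problem within $\tO(n^{4/5+\eps})$ if the lengths are polynomially bounded. For unit costs and unit lengths, Chlamt\'a\v{c} et al.~\cite{CDKL} achieve $\tO(n^{3/5+\eps})$. The case $\ell\equiv0$ is directed Steiner forest. To our knowledge, the best published ratio for it in terms of $n$, with general costs, is the $O(n^{2/3+\eps})$ of Berman et al.~\cite{BBMRY}. In Section~\ref{sec:main} we go below this bound for the general problem.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a randomized polynomial-time $O(n^{14/23+\eps})$-approximation for pairwise weighted spanners. In particular, there is a $(1,O(n^{14/23+\eps}))$-approximation for directed network design with bounded distances.
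\end{theorem}

Like~\cite{CS}, we start from the distinction between thick and thin pairs of Feldman et al.~\cite{FKN} and Berman et al.~\cite{BBMRY}. Those algorithms settle the thin pairs by LP rounding. We use thinness differently: it shows that few pairs of edges can lie together on an optimal path. Hence guessing one edge of the optimum narrows down the candidates for many other edges. After at most six guesses, we can afford all edges that the remaining candidates share heavily. This idea comes from the common-neighborhood steps in algorithms for densest $k$-subgraph~\cite{BCCFV} and minimum $k$-union~\cite{CDM}.

The other edges are paid for by junction trees~\cite{CEGS}, which take the role that shallow-light trees have in~\cite{CS}.

\begin{definition}[Shallow-Light Junction Trees]
A subgraph $Q$ \emph{serves} $d=(s,t)$ \emph{via} the root $z$ if $\dist_Q(s,z)+\dist_Q(z,t)\le L_d$. Its \emph{density} is $c(Q)$ divided by the number of pairs of $D$ that it serves via $z$, and is infinite if there are none. Given $z$, we ask for a subgraph of minimum density.
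\end{definition}

For polynomially bounded lengths, the next statement is known~\cite{CDKL,GKL}. In Section~\ref{sec:junction} we adapt the proof by discretizing costs instead of lengths. Call a cost function \emph{normalized} if its values are multiples of $1/n^2$ in $[0,1]$.

\begin{theorem}\label{thm:junction}
For normalized costs, arbitrary lengths and fixed $\eps>0$, shallow-light junction trees can be approximated within a factor $\rho=\tO(n^\eps)$ in randomized polynomial time.
\end{theorem}

In Section~\ref{sec:relaxed} we return to the bi-criteria setting and improve each of the two parameters of~\cite{CS}.

\begin{theorem}\label{thm:relaxed}
For every fixed $\eps>0$, directed network design with bounded distances has randomized polynomial-time $(3/2,O(n^{1/2+\eps}))$- and $(2,O(n^{\eps}))$-approximations.
\end{theorem}

\section{Network Design without Violating the Distance Bounds}\label{sec:main}

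The notation $\tO$ hides powers of $\log n$ and constants depending on $\eps$. We assume $\eps<1/20$ and that $n$ is large. Randomized subroutines are repeated so that, with high probability, all of their polynomially many calls succeed. We condition on this event.

If the edges of cost zero are feasible, we return them. Otherwise we guess a power of two $\tau$ with $\opt\le\tau<2\opt$. (We try all values, stop each run at the time bound, and keep the cheapest valid output.) We delete the edges of cost above $\tau$ and replace $c(e)$ by $\lfloor n^2c(e)/\tau\rfloor/n^2$. A subgraph of new cost $C$ has original cost at most $(C+1)\tau$. So from now on $c$ is normalized, and we fix an unknown feasible solution $S$ with $c(S)\le1$. For each pair $d$, let $P_d$ be a simple path in $S$ that settles it.

For normalized costs, a shortest $u$-$v$ path among those of cost at most a given budget can be computed exactly. As in~\cite{Hassin}, it suffices to search the graph whose states are (node, cost spent).

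We apply Theorem~\ref{thm:junction} through the following \emph{greedy procedure}. Run it for every root on the pairs not yet served, keep the output of least density, and repeat.

\begin{lemma}\label{lem:greedy}
Suppose that subgraphs $Q_1,\dots,Q_r$ with $\sum_ic(Q_i)\le C$, each having its own root, together serve at least $q>0$ pairs. When the greedy procedure has served $q'\ge q/2$ pairs for the first time, it has spent at most $2\rho Cq'/q$. If all roots equal $z$, it suffices to try the root $z$.
\end{lemma}
\begin{proof}
As long as fewer than $q/2$ pairs are served, some $Q_i$ has density at most $2C/q$ with respect to the remaining pairs.
\end{proof}

We also need the median argument of~\cite{CDKL}.

\begin{lemma}\label{lem:median}
Consider finitely many pairs of numbers $(\xi,\xi')$ with $\xi+\xi'\le L$, carrying non-negative weights. There is a $\theta$ such that the pairs with $\xi\le\theta$ have at least half of the weight, and so do the pairs with $\xi'\le L-\theta$.
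\end{lemma}
\begin{proof}
Let $\theta$ be a weighted median of $\xi$. If $\xi\ge\theta$ then $\xi'\le L-\theta$.
\end{proof}

\subsection{Fractional Solutions and Cores}

We use the ellipsoid method in the round-or-cut manner of Carr et al.~\cite{CFLP}.

\begin{lemma}\label{lem:ellipsoid}
Let $M\le2n^2$, let $\gamma\in[0,1]^M$ be rational, and let $x^*\in\{0,1\}^M$ be an unknown vector with $\gamma\cdot x^*\le3$. Suppose that a routine, given $x\in[1/n^2,2]^M$ with $\gamma\cdot x\le7$, either succeeds or returns an inequality $\kappa\cdot x\ge\kappa_0$ of polynomial size, with $\kappa\ge0$, that holds for $x^*$ and fails for $x$. Then polynomially many calls lead to a success.
\end{lemma}
\begin{proof}
The box $x^*+[1/n^2,2/n^2]^M$ satisfies the requirements on $x$ and all returned inequalities. Its volume is $n^{-2M}$. Hence the ellipsoid method~\cite{GLS} can make only polynomially many cuts.
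\end{proof}

For $F\subseteq E$, call an edge $(v,z)$ \emph{$s$-improving} if $\dist_F(s,v)+\ell(v,z)<\dist_F(s,z)$. Symmetrically, for a target $t$, call $(z,w)$ \emph{$t$-improving} if $\ell(z,w)+\dist_F(w,t)<\dist_F(z,t)$. By induction along the path, an $s$-$v$ path without $s$-improving edges has length at least $\dist_F(s,v)$. The same holds for paths into $t$. The next lemma is a variant of the sampling lemmas in~\cite{Clarkson,KKT}. We call $x(K):=\sum_{e\in K}x_e$ the \emph{mass} of $K$.

\begin{lemma}\label{lem:sample}
Given $x\ge0$ with $c\cdot x\le7$ and $\alpha\ge1$, we can find a set $F$ of cost $\tO(\alpha)$ such that, for all $s,z,t$, the $s$-improving edges entering $z$ have mass at most $1/\alpha$, and so do the $t$-improving edges leaving $z$.
\end{lemma}
\begin{proof}
Put each $e$ into $F$ independently with probability $\min(1,4\alpha x_e\ln n)$. Fix $s$ and $z$, and condition on the set $F'$ of sampled edges that do not enter $z$. Sort the edges $(v,z)$ by the key $\dist_{F'}(s,v)+\ell(v,z)$. If $(v,z)$ is improving, then $\dist_F(s,v)<\dist_F(s,z)$ and hence $\dist_F(s,v)=\dist_{F'}(s,v)$. So its key is smaller than that of every sampled edge entering $z$.

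The improving edges can therefore have mass above $1/\alpha$ only if the shortest prefix of mass above $1/\alpha$ contains no sampled edge. This has probability at most $n^{-4}$. The argument for $t$ is symmetric. A union bound and Markov's inequality finish the proof, and the result can be checked.
\end{proof}

For the rest of this section, add isolated nodes so that $n$ is a power of two, and let $\alpha$ be the least power of two with $\alpha\ge n^{14/23+\eps}$. The algorithm works in phases. Let $D$ be the set of pairs that are unsettled when a phase begins, and let $k:=|D|$. The phase has to settle $k/4$ of them at cost $\tO(\rho\alpha)$. We describe the routine for Lemma~\ref{lem:ellipsoid}, where $\gamma=c$ and $x^*$ is the incidence vector of $S$. So let $x$ be given, and compute $F$ by Lemma~\ref{lem:sample}.

Suppose that $F$ does not settle $d=(s,t)$. Then $P_d$ has a first $s$-improving edge $e^-=(a',a)$ and a last $t$-improving edge $e^+=(b,b')$. The edge $e^+$ does not come before $e^-$, since otherwise $F$ would serve $d$ via $a'$. If $e^-=e^+$, this edge belongs to
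\[
K^0_d:=\{(v,w)\in E:\ \dist_F(s,v)+\ell(v,w)+\dist_F(w,t)\le L_d\}.
\]
Otherwise we call the $a$-$b$ subpath $C_d$ of $P_d$ the \emph{core} of $d$. It may be a single node, and it satisfies
\begin{equation}\label{eq:core}
\dist_F(s,a')+\ell(e^-)+\ell(C_d)+\ell(e^+)+\dist_F(b',t)\le L_d .
\end{equation}

The routine passes through \emph{levels} $j=0,\dots,J$, where $J:=\log_2(n^2/\alpha^3)$. Put
\[
T_j:=2^j\alpha,\qquad \beta_j:=\frac{n^2}{\alpha^2T_j},
\]
so that $\beta_J=1$. Level $j$ uses a cost function $c_j$, with $c_0=c$. We obtain $c_{j+1}$ from $c_j$ by making a set $H_j$ free; this set is defined in Section~\ref{sec:thin} from the data of level $j$. Let $\lambda_j(u,v)$ and $\lambda'_j(u,v)$ be the least length of a $u$-$v$ path of $c_j$-cost at most $1/T_j$ and at most $2/T_j$, respectively. Let $U_j(v,w)$ consist of the $\beta_j$ nodes $z$ with the smallest values $\lambda_j(v,z)+\lambda_j(z,w)$, with ties broken arbitrarily.

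\subsection{Thick Pairs}

\paragraph{Two Packings.}
Fix a pair $d=(s,t)$ not settled by $F$. The \emph{key} of an $s$-improving edge $e=(v,a)$ is $\dist_F(s,v)+\ell(e)$. The $s$-improving edges entering $a$ whose key is at most that of $e$ have a mass between $1/n^2$ and $1/\alpha$. The \emph{class} of $e$ is the power of two $p\le1$ for which this mass lies in $(p/(2\alpha),p/\alpha]$. Thus the class-$p$ edges entering one node have mass at most $p/\alpha$. Keys and classes of $t$-improving edges are defined symmetrically. There are $O(\log^3n)$ triples $(j,p,p')$ of a level and two possible classes. Define $\eta$ so that their number is $1/(32\eta)$.

Fix such a triple. Let $f^-(a)$ be the least key of an $s$-improving class-$p$ edge entering $a$. Let $f^+(b)$ be the least key of a $t$-improving class-$p'$ edge leaving $b$. (An empty minimum is $\infty$.) We call $(a,b)$ \emph{valid} if $f^-(a)+\lambda_j(a,b)+f^+(b)\le L_d$. We call $z$ a \emph{middle node} of $(a,b)$ if
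\[
f^-(a)+\lambda'_j(a,z)+\lambda'_j(z,b)+f^+(b)\le L_d .
\]
We compute two non-negative weightings $\varphi$ of valid pairs, both subject to
\[
\sum\nolimits_b\varphi(a,b)\le p/\alpha\quad\forall a,\qquad\qquad
\sum\nolimits_a\varphi(a,b)\le p'/\alpha\quad\forall b .
\]
The \emph{first packing} must also satisfy $\varphi(a,b)\le1/(\alpha\beta_j)$. The \emph{second packing} may use only pairs with at least $\beta_j$ middle nodes. In both cases we go through the admissible pairs and raise each weight until one of its constraints is tight.

\begin{definition}
The pair $d$ is \emph{thick} if $x(K_d^0)\ge1/\alpha$, or if for some triple one of the two packings has total weight at least $\eta$.
\end{definition}

Let $d$ be not thick. Define $K_d$ as the union of $K_d^0$ and, over all triples and both packings, the $s$-improving class-$p$ edges entering a node $a$ whose constraint is tight and the $t$-improving class-$p'$ edges leaving a node $b$ whose constraint is tight. Let $\Pi_{d,j}$ be the set of all $(a,b)$ that have weight $1/(\alpha\beta_j)$ in some first packing of level $j$. Each packing contributes mass at most $2\eta$ to $K_d$ and at most $\eta\alpha\beta_j$ pairs to $\Pi_{d,j}$. Therefore
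\begin{equation}\label{eq:cover}
x(K_d)\le\frac1\alpha+\frac18\le\frac14,\qquad |\Pi_{d,j}|\le\alpha\beta_j .
\end{equation}
For pairs that are settled by $F$ or found to be thick by level $j$, we put $\Pi_{d,j}:=\emptyset$.

\begin{lemma}\label{lem:classify}
Let $d$ be neither settled by $F$ nor thick, and suppose that $P_d$ avoids $K_d$. Then $d$ has a core, say from $a$ to $b$. Either $c(C_d)>1/\alpha$, or there is a level $j<J$ such that
\begin{enumerate}
\item[(i)] $c_j(C_d)\le1/T_j$ and $c_{j+1}(C_d)>1/(2T_j)$,
\item[(ii)] $(a,b)\in\Pi_{d,j}$, and
\item[(iii)] every $v$-$w$ subpath of $C_d$ has all its nodes in $U_j(v,w)$.
\end{enumerate}
\end{lemma}
We call $d$ \emph{costly} in the first case and \emph{thin at level $j$} in the second.
\begin{proof}
The core exists because $P_d$ avoids $K_d^0$. Suppose $c(C_d)\le1/\alpha$, and let $j\le J$ be maximal with $c_j(C_d)\le1/T_j$. Let $p,p'$ be the classes of $e^-,e^+$. By~\eqref{eq:core}, $(a,b)$ is valid for $(j,p,p')$. Since $e^-,e^+\notin K_d$, the constraints of $a$ and $b$ are not tight in either packing. The first packing thus gives (ii), and the second shows that $(a,b)$ has fewer than $\beta_j$ middle nodes. As $a$ is a middle node, we have $\beta_j>1$. Hence $j<J$, and (i) follows.

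Let $P$ be a $v$-$w$ subpath of $C_d$. Each $z$ with $\lambda_j(v,z)+\lambda_j(z,w)\le\ell(P)$ is a middle node of $(a,b)$, as we can extend the two paths along the core. So there are fewer than $\beta_j$ such nodes, and they all lie in $U_j(v,w)$. The nodes of $P$ are among them.
\end{proof}

\paragraph{Sampling.}
Thick pairs are settled by random experiments, which we analyze by a standard second-moment bound.

\begin{lemma}\label{lem:moment}
Let items be selected independently, and let $\pi(I)>0$ be the probability that all items of a set $I$ are selected. Let $\nu$ be a non-negative weighting of three-element sets, of total weight $m>0$. Suppose that for each non-empty $I$ the sets containing $I$ have weight at most $K\pi(I)$. Then some set of positive weight is completely selected with probability at least $m/(m+7K)$.
\end{lemma}
\begin{proof}
Let $Y$ be the sum of $\nu(I)/\pi(I)$ over the completely selected sets $I$. Then $\mathbb E[Y]=m$ and $\mathbb E[Y^2]=\sum_{I,I'}\nu(I)\nu(I')/\pi(I\cap I')\le m^2+7Km$. Now use $\Pr[Y>0]\ge\mathbb E[Y]^2/\mathbb E[Y^2]$.
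\end{proof}

\begin{lemma}\label{lem:thick}
We can find a subgraph of $c_J$-cost $\tO(\alpha)$ that, together with $F$, settles all thick pairs.
\end{lemma}
\begin{proof}
Consider a level $j$ and omit the index from $T_j$ and $\beta_j$. An experiment has rates $p_A,p_B$. It selects each node as a \emph{start} with probability $p_A$, and buys each edge $e$ entering a start with probability $\min(1,\alpha x_e/p_A)$. Independently, it selects \emph{ends} with probability $p_B$ and buys the edges leaving them with probability $\min(1,\alpha x_e/p_B)$. It then continues in one of two ways.
\begin{itemize}
\item A \emph{direct} experiment buys, for each start $a$ and end $b$, the path realizing $\lambda_j(a,b)$ with probability $q:=\min(1,1/(\alpha\beta p_Ap_B))$.
\item A \emph{hub} experiment has a third rate $p_Z$ with $p_Z\max(p_A,p_B)\le1/(\alpha\beta)$. It selects each node as a hub with probability $p_Z$. It buys the paths realizing $\lambda'_j$ from all starts to all hubs and from all hubs to all ends.
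\end{itemize}
Paths that do not exist are skipped. The expected $c_j$-cost is $O(\alpha+n^2/(\alpha\beta T))=O(\alpha)$. We run both kinds for all levels and for all admissible rates that are powers of two in $[n^{-2},1]$, and repeat them polylogarithmically often. It suffices to show that each thick pair $d$ is settled by one of the experiments with probability $\Omega(\eta/\log n)$.

If $x(K_d^0)\ge1/\alpha$, the rate $p_A=1$ buys an edge of $K_d^0$ with constant probability. Otherwise some triple $(j,p,p')$ has a packing $\varphi$ of weight at least $\eta$. Scale it down to weight $\eta$. From $\eta\le np/\alpha$ and $\alpha^2\ge4n/\eta$ we get $p\ge1/\alpha$, and likewise $p'\ge1/\alpha$.

Call a start $a$ \emph{active} if an $s$-improving edge of key at most $f^-(a)$ entering it is bought. If $f^-(a)<\infty$ and $p_A\le p$, then $a$ becomes an active start with probability at least $(1-e^{-1/2})p_A\ge p_A/3$, independently of the other nodes. The same holds for ends. In Lemma~\ref{lem:moment}, the items will be the active starts, the active ends, and either the coins for the paths or the hubs. The factors $3$ affect only the constant $K$.

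If $\varphi$ is a first packing, consider the direct experiment with rates $p,p'$. The weight at $a$ is at most $p$ and the weight at $b$ is at most $p'$. Every other non-empty set of items determines $(a,b)$, and
$\varphi(a,b)\le\min(p/\alpha,1/(\alpha\beta))\le pp'q$.
So Lemma~\ref{lem:moment} applies with $m=\eta$ and $K=O(1)$.

Now let $\varphi$ be a second packing. Split each $\varphi(a,b)$ evenly among $\beta$ middle nodes to obtain weights $\nu(a,z,b)$. We denote marginals by omitting arguments. Then
\[
\nu(z)\le\frac1\beta,\qquad \nu(a,z)\le\frac p{\alpha\beta},\qquad \nu(z,b)\le\frac{p'}{\alpha\beta}.
\]
The nodes with $\nu(z)<\eta/(2n)$ carry weight at most $\eta/2$. Hence there is a power of two $\zeta\in[\eta/(4n),1/\beta]$ such that the nodes with $\zeta\le\nu(z)<2\zeta$ carry weight $\Omega(\eta/\log n)$. For each such $z$, apply Lemma~\ref{lem:median} to the numbers $f^-(a)+\lambda'_j(a,z)$ and $\lambda'_j(z,b)+f^+(b)$. We get node sets $A_z,B_z$, each carrying half of $\nu(z)$, such that any active start in $A_z$ and any active end in $B_z$ settle $d$ once $z$ is a hub. Put
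\[
\nu'(a,z,b):=\nu(a,z)\,\nu(z,b)/\nu(z)\qquad\text{for }a\in A_z,\ b\in B_z .
\]
The total weight of $\nu'$ is $\Omega(\eta/\log n)$. Its marginals on $a$, $b$, $z$, $(a,z)$ and $(z,b)$ are at most those of $\nu$. Let $y:=\alpha\beta\zeta\le\alpha$.

If $y\ge1$, take $(p_A,p_Z,p_B)=(p/y,\zeta,p'/y)$. Then $\nu(a)\le p_A$, $\nu(z)\le2p_Z$ and $\nu(a,z)\le p_Ap_Z$, and symmetrically for $b$. Moreover $\nu'(a,z,b)\le\nu(a,z)\,p_B$. This gives $\nu'(a,z,b)\le p_Ap_Zp_B$ and, by summing over $z$, also $\nu'(a,b)\le p_Ap_B$.

If $y<1$, take $p_A=p$, $p_B=p'$ and $p_Z=1/(\alpha\beta\max(p,p',y))$. Here $\zeta<1/(\alpha\beta)\le p_Z\le1/(\alpha^2\beta^2\zeta)\le1$. So the bounds on the marginals for $a$, $b$, $z$, $(a,z)$ and $(z,b)$ hold again. Further, $\nu'(a,b)\le p/\alpha\le pp'$. Since $\nu(a,z)$ and $\nu(z,b)$ are also at most $2\zeta$,
\[
\nu'(a,z,b)\le\frac{4\min(p,y)\min(p',y)}{\alpha\beta y}
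=\frac{4pp'y}{\alpha\beta\max(p,y)\max(p',y)}\le4pp'p_Z .
\]
In both cases the rates are admissible, and Lemma~\ref{lem:moment} applies to $\nu'$ with $K=O(1)$.
\end{proof}

\subsection{Thin Pairs and Overall Algorithm}\label{sec:thin}

\paragraph{Requests.}
Fix a level $j<J$ and write $T,\beta,U$ for $T_j,\beta_j,U_j$. A \emph{request} consists of an \emph{owner} $g\in E$, a weight, and an ordered list of edges. It records that a path through $g$ might need an edge from the list. We create two kinds.
\begin{itemize}
\item \emph{Inner requests.} Take all edges $e=(v,v')$ and $e'=(w',w)$, possibly equal, with $v',w'\in U(v,w)$. Then $e$ owns a request with the list $(e')$, and $e'$ owns one with the list $(e)$. Both have weight $k/(\alpha T)$.
\item \emph{Outer requests.} Take all $d=(s,t)\in D$, all $(a,b)\in\Pi_{d,j}$ and all edges $g$ with both endpoints in $U(a,b)$. Then $g$ owns two requests of weight~$1$. One lists the edges $(v,a)$ by increasing $\dist_F(s,v)+\ell(v,a)$. The other lists the edges $(b,w)$ by increasing $\ell(b,w)+\dist_F(w,t)$.
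\end{itemize}
There are at most $2n^2\beta^2$ inner requests, and $n^2=\alpha^2T\beta$. Together with~\eqref{eq:cover}, this bounds the total weight by
\[
W:=4k\alpha\beta^3 .
\]
Let $\omega(g)$ be the weight owned by $g$, and define
\[
H_j:=\{g\in E:\ \omega(g)\ge W c_j(g)/\alpha\}.
\]
Then $c_j(H_j)\le\alpha$. Consequently $H:=\bigcup_{j<J}H_j$ satisfies $c(H)\le J\alpha$.

Given $B\subseteq E$, an edge $e$ is \emph{live} in a request if it is on the list and neither $e$ nor an earlier edge of the list is in $B$. Let $\omega_B(g,e)$ be the weight of the requests of $g$ in which $e$ is live.

\begin{lemma}\label{lem:buy}
Given $A\subseteq E$ and $C>0$, we can find a set $B$ with $c_J(B)=\tO(C)$ such that, for all $e\in E$,
\[
\sum_{g\in A}\omega_B(g,e)\le\frac{c_J(e)}{C}\sum_{g\in A}\omega(g).
\]
\end{lemma}
\begin{proof}
Let $\Omega:=\sum_{g\in A}\omega(g)$, and call the left-hand side the load of $e$. Loads only decrease when $B$ grows. Start with the edges of $c_J$-cost zero. While the set $Y$ of violating edges is non-empty, add each $e\in Y$ to $B$ independently with probability $p_e:=\min(1,2C/(c_J(e)|Y|))$. The expected cost of a round is at most $2C$.

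Consider one request and an edge $e\in Y$ on its list. The probability that $e$ is live afterwards, multiplied by $p_e$, is at most the probability that $e$ is the first sampled edge of the list. Summing over edges and requests shows that $\sum_{e\in Y}p_e\cdot(\text{new load of }e)$ has expectation at most $\Omega$. An edge that still violates has $p_e<1$ and contributes more than $2\Omega/|Y|$ to this sum. So the expected size of $Y$ halves in each round, and $O(\log n)$ rounds suffice with high probability.
\end{proof}

\paragraph{Guessing Edges.}
Let $\Lambda:=\log_2^3n$ and $R:=T/\alpha$. We build a search tree for every power of two $\Delta$ with $1\le\Delta\le2W/(\alpha T)$. Its \emph{states} are pairs $(A,\mu)$. Here $A$ is a set of candidate edges, and $\mu k$ is a guess for the number of cores that pass through them. The root is
\[
\bigl(\{g:\ \Delta/2<\omega(g)\le\Delta\},\ 1/\Lambda\bigr).
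\]
For a state $(A,\mu)$ of depth at most $6$, compute $B$ by Lemma~\ref{lem:buy} with $C=\alpha\mu$. For each edge $e$ with $c_J(e)>0$ and each integer $h$ with $\alpha\mu<h\le n^2$, the state has the child
\begin{equation}\label{eq:child}
A':=\Bigl\{g\in A:\ \omega_B(g,e)\ge\frac{c_J(e)\,\mu k}{\Lambda h}\Bigr\},\qquad \mu':=\frac h{\Lambda T},
\end{equation}
provided that $|A'|\ge h$. Let $\mathcal B$ consist of $\emptyset$ and all sets $B$ computed in this way, over all levels and all $\Delta$. This family has polynomial size. The exponent $14/23$ comes from the following count.

\begin{lemma}\label{lem:depth}
No state has depth $7$.
\end{lemma}
\begin{proof}
For a child, Lemma~\ref{lem:buy} gives $|A'|\le|A|\Delta\Lambda h/(\alpha\mu^2k)$. Therefore
\[
\Lambda T\le\frac{|A'|}{\mu'}\le\frac{|A|}{\mu}\cdot\frac{\Lambda^2\Delta R}{k\mu}
\qquad\text{and}\qquad \mu'\ge\frac{\mu}{\Lambda R}.
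\]
So $1/\mu\le\Lambda(\Lambda R)^i$ at depth $i$. The root has $|A|\le2W/\Delta$. Since $0+1+\dots+6=21$, a state of depth $7$ would imply
\[
T\le\Lambda^{O(1)}\,\frac W\Delta\Bigl(\frac{\Delta R}k\Bigr)^7R^{21}.
\]
The right-hand side increases with $\Delta$. For $\Delta=2W/(\alpha T)$ we have $W/\Delta=\alpha T/2$ and $\Delta R/k=8\beta^3/\alpha$. Hence $\alpha^6\le\Lambda^{O(1)}(\beta R)^{21}$. As $\beta R=n^2/\alpha^3$, this says $\alpha^{69}\le\Lambda^{O(1)}n^{42}$. It contradicts $\alpha\ge n^{42/69+\eps}$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $D'\subseteq D$ contain at least $k/4$ pairs that are costly or thin. There is a $B\in\mathcal B$ with the following property. If the greedy procedure is run on $D'$ with $F\cup H\cup B$ free, then at some point it has served $q'\ge1$ pairs, and its cost plus $c_J(B)$ is at most $\tO(\rho\alpha/k)\cdot q'$.
\end{lemma}
\begin{proof}
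There is a set $D''\subseteq D'$ of at least $k/(4J+4)$ pairs that are all costly or all thin at the same level. If they are costly, then $\sum_{d\in D''}c(C_d)>|D''|/\alpha$. Since $c(S)\le1$, some edge lies on at least $|D''|/\alpha$ cores. Then $S$ serves these pairs via the tail of that edge, and $B=\emptyset$ works.

So let the pairs of $D''$ be thin at level $j$.

\emph{Pivots.} Sample each $e\in S$ with probability $\min(1,8Tc_{j+1}(e)\ln n)$. By Lemma~\ref{lem:classify}(i), a given core is missed with probability at most $n^{-4}$. Hence there are $O(T\log n)$ edges outside $H_j$ that meet all cores of $D''$. Assign to each $d\in D''$ one of these edges on its core, its \emph{pivot}. A pivot $g$ owns an outer request by (ii) and (iii). It is not in $H_j$ and has $c_j(g)\le1/T$. Thus $1\le\omega(g)<W/(\alpha T)$.

Discard each pivot with fewer than $k/(\Lambda T)$ pairs, together with its pairs. At least half of $D''$ remains. Call a state $(A,\mu)$ \emph{good} if at least $\mu k$ remaining pairs have their pivot in $A$. There are $O(\log n)$ values of $\Delta$, so some root is good. By Lemma~\ref{lem:depth}, there is a good state $(A,\mu)$ of depth at most $6$ without a good child. Let $B$ be its set, and let $Z$ be the set of remaining pivots in $A$.

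\emph{Ranks.} For each $e\in S$ with $c_J(e)>0$, rank the pivots $g\in Z$ by decreasing $\omega_B(g,e)$. We claim that
\begin{equation}\label{eq:rank}
\omega_B(g,e)<\frac{c_J(e)\,\mu k}{\Lambda h}\qquad\text{whenever $g$ has rank $h>\alpha\mu$ for $e$.}
\end{equation}
Otherwise the set $A'$ in~\eqref{eq:child} contains the first $h$ pivots. These have at least $hk/(\Lambda T)=\mu'k$ pairs, so $(A',\mu')$ is a good child.

\emph{Junction trees.} For $g\in Z$, let $Q_g$ consist of $F\cup H\cup B$ and of all $e\in S$ such that $c_J(e)=0$ or $g$ has rank at most $\alpha\mu$ for $e$. Its root is the tail of $g$. With $F\cup H\cup B$ free, the costs of all $Q_g$ add up to at most $\alpha\mu\,c(S)\le\alpha\mu$.

Let $d$ have the pivot $g\in Z$. We first show $C_d\subseteq Q_g$. Suppose that a core edge $e$ is missing. Apply (iii) to the smallest subpath of $C_d$ containing $g$ and $e$. It shows that $g$ owns an inner request with the list $(e)$. Since $e\notin B$, we get $\omega_B(g,e)\ge k/(\alpha T)$. But $g$ has rank $h>\alpha\mu$ for $e$, and $c_J(e)\le1/T$. This contradicts~\eqref{eq:rank}.

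Now consider $e^-$ and $e^+$. By (ii) and (iii), $g$ owns the two outer requests for $d$ and the endpoints of $C_d$. If $e^-$ is not live in its request, then $B$ contains an edge that can replace $e^-$ in~\eqref{eq:core}. The same holds for $e^+$. So $Q_g$ serves $d$, unless some $e\in\{e^-,e^+\}$ is live and missing from $Q_g$. In that case $d$ contributes $1$ to $\omega_B(g,e)$, and $g$ has rank above $\alpha\mu$ for $e$. By~\eqref{eq:rank}, the number of such pairs is at most
\[
\sum_{e\in S}\ \sum_{h=1}^{n^2}\frac{c_J(e)\,\mu k}{\Lambda h}\le\frac{\mu k}2 .
\]
Thus the subgraphs $Q_g$ together serve at least $\mu k/2$ pairs. By Lemma~\ref{lem:greedy}, the greedy procedure serves some $q'\ge\mu k/4$ pairs at cost at most $4\rho\alpha q'/k$. Finally, $c_J(B)=\tO(\alpha\mu)=\tO(\alpha q'/k)$.
\end{proof}

\paragraph{The Routine.}
Given $x$, the complete routine is as follows.
\begin{enumerate}
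\item Compute $F$. For $j=0,\dots,J$, compute the packings and, if $j<J$, the requests and $H_j$. Then compute $\mathcal B$.
\item Buy $F$, $H$ and the subgraph of Lemma~\ref{lem:thick}.
\item Let $D'$ be the set of unsettled pairs. If, for some $B\in\mathcal B$, the greedy procedure reaches a point as in Lemma~\ref{lem:thin}, buy $B$ and the subgraphs found up to that point, and repeat this step.
\item If at least $k/4$ pairs are settled, report success. Otherwise discard all purchases and return the inequality $\sum_{d\in D'}x(K_d)\ge k/2$.
\end{enumerate}

\begin{revA}
With high probability, the algorithm settles all pairs at cost $O(n^{14/23+3\eps})\cdot\opt$. For fixed $\eps$, its running time is polynomial in the input size.
\end{revA}
\begin{proof}
Suppose that the routine returns an inequality. No pair of $D'$ is thick, so the sets $K_d$ are defined, and $x$ violates the inequality by~\eqref{eq:cover}. We have $|D'|>3k/4$. Since Step~3 has stopped, Lemma~\ref{lem:thin} shows that fewer than $k/4$ pairs of $D'$ are costly or thin. By Lemma~\ref{lem:classify}, $S$ meets $K_d$ for all other $d\in D'$. So the inequality holds for $x^*$.

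By Lemma~\ref{lem:ellipsoid}, the routine succeeds after polynomially many calls. In the successful call, Step~2 costs $\tO(\alpha)$, and Step~3 pays $\tO(\rho\alpha/k)$ per settled pair. There are $O(\log n)$ phases, so the total normalized cost is $\tO(\rho\alpha)=O(n^{14/23+3\eps})$. Rescaling $\eps$ gives Theorem~\ref{thm:main}.
\end{proof}

\section{Shallow-Light Junction Trees}\label{sec:junction}

We follow the reduction to group Steiner trees of~\cite{CEGS,CDKL}. It relies on the following result.

\begin{lemma}[Garg, Konjevod and Ravi~\cite{GKR}]\label{lem:gkr}
Consider a rooted tree with $N$ nodes and edge costs $c$, and $q$ groups of nodes. Suppose that edge capacities $y$ support a unit flow from the root to each group. Then a rooted subtree that meets all groups and costs $O(\log N\log 2q)\cdot(c\cdot y)$ can be found in randomized polynomial time.
\end{lemma}

\subsection{Algorithm}

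Let $h:=\lceil1/\eps\rceil$ and $v_0:=z$. The nodes of a tree $\mathcal T^+$ are the sequences $((v_1,b_1),\dots,(v_i,b_i))$ with $i\le h$, where the $v$'s are nodes of $G$ and the $b$'s are multiples of $1/n^2$ in $[0,n]$. The parent of a sequence is obtained by removing its last entry. The edge between them has cost $b_i$. It represents a shortest $v_{i-1}$-$v_i$ path among those of cost at most $b_i$ and has the length of that path, or $\infty$ if there is none. A leaf thus represents a walk from $z$ to $v_h$. Define $\mathcal T^-$ in the same way for walks into $z$. Both trees have size $n^{O(h)}$.

We solve a linear program with a variable $y\ge0$ for each tree edge. For each $d=(s,t)$, it has a variable $g_d(l^-,l^+)\ge0$ for all leaves $l^-\in\mathcal T^-$ and $l^+\in\mathcal T^+$ that together represent an $s$-$t$ walk of length at most $L_d$. All $g$-variables sum to $1$. For each $d$ and each tree edge, the $g_d$-variables having a leaf below that edge sum to at most its $y$-value. We minimize the cost of $y$.

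Let $w_d$ be the sum of the $g_d$-variables, and sort the pairs by decreasing $w_d$. As $\sum_dw_d=1$, there is an index $i$ such that the $i$-th value $w$ satisfies $iw\ge1/(1+\ln|D|)$. For each of the first $i$ pairs $d=(s,t)$, apply Lemma~\ref{lem:median} to the lengths of $l^-$ and $l^+$, weighted by $g_d$, to get $\theta_d$. The group of $d$ in $\mathcal T^-$ consists of the leaves for $s$ of length at most $\theta_d$. Its group in $\mathcal T^+$ consists of the leaves for $t$ of length at most $L_d-\theta_d$. We apply Lemma~\ref{lem:gkr} to both trees with capacities $2y/w$ and return the union of the represented paths.

\subsection{Analysis}

We need a form of height reduction (cf.~\cite{HRZ}) that preserves lengths.

\begin{lemma}\label{lem:height}
Let $r:=\lceil n^{1/h}\rceil$. For every subgraph $Q$, there is a rooted subtree of $\mathcal T^+$ of cost at most $2rh\,c(Q)$ that contains, for every node $t$ reachable from $z$ in $Q$, a leaf for $t$ of length at most $\dist_Q(z,t)$. The symmetric statement holds for $\mathcal T^-$.
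\end{lemma}
\begin{proof}
Number the nodes of a shortest-path tree of $Q$ rooted at $z$ in preorder. For $i=0,\dots,h$, cut this order into blocks of $r^{h-i}$ consecutive nodes, the last one possibly shorter. The blocks form a hierarchy in which each block has at most $r$ children. Represent a block by the lowest common ancestor of its nodes, and join it to its parent block by the tree path between their representatives. Using the costs of these paths as budgets, the hierarchy maps into $\mathcal T^+$, and the leaf for the block $\{t\}$ has length at most $\dist_Q(z,t)$.

The nodes below a tree edge $e$ form an interval $I$. The edge $e$ is used for a block only if the block is contained in $I$ and its parent is not. For each $i$, at most two blocks meet $I$ without being contained in it. So $e$ is used at most $2rh$ times.
\end{proof}

\begin{revB}
The density of the returned subgraph is at most $\rho=O(rh^2\log^3n)=\tO(n^\eps)$ times the minimum.
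\end{revB}
\begin{proof}
Let $Q$ serve $q$ pairs via $z$. Giving the value $1/q$ to the two subtrees of Lemma~\ref{lem:height} and to one leaf pair for each served pair yields an LP solution of cost at most $4rh\,c(Q)/q$.

By the choice of $\theta_d$, the capacities $2y/w$ support a unit flow to every group. Any two leaves from the two groups of $d$ have total length at most $L_d$, so the output serves at least $i$ pairs. Its cost is $O(h\log^2n)/w$ times the LP value, and $1/w=O(i\log n)$.
\end{proof}

\section{Conclusions: Relaxed Distance Bounds}\label{sec:relaxed}

We finally consider Definition~\ref{def:all} when some violation is allowed. Costs are normalized as in Section~\ref{sec:main}.

For any node $z$, the solution $S$ serves all pairs $(v,z)$ and $(z,v)$ via $z$. Applying Lemma~\ref{lem:greedy} $O(\log n)$ times, we find a subgraph of cost $\tO(\rho)$ in which all distances to and from $z$ are at most $L$. We say that we \emph{open} $z$ when we buy this subgraph. Opening one node already makes all distances at most $2L$. (With $2+\eps$ in place of $2$, this observation needs only the shallow-light trees of~\cite{CS}.)

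For the factor $3/2$, call a source $s$ \emph{attached} if we have bought a path of length at most $L/2$ from $s$ to an open node. Then $s$ reaches every node within $3L/2$. Hitting half-radius neighborhoods in this way is familiar from diameter estimation~\cite{ACIM} and from sparse diameter spanners~\cite{CG}. Here we must also control costs, and we cannot afford the additive error of one edge length that arises in~\cite{CG}. Let $m:=\lceil\sqrt n\rceil$. We describe the first two steps for sources. They are also carried out, symmetrically, for targets.

\paragraph{Popular Nodes.}
For each $z$, run the greedy procedure with root $z$ on the pairs $(s,z)$ with $s$ unattached, using the bound $L/2$. If it serves some $q'\ge m/2$ pairs at cost at most $2\rho q'/m$, buy the result, open $z$, and start over. This opens at most $2m$ nodes and costs $\tO(\rho m)$ in total. By Lemma~\ref{lem:greedy}, at the end no node can be reached within length $L/2$ in $S$ from $m$ unattached sources.

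\paragraph{Cheap Neighborhoods.}
For an unattached $s$, let $N(s)$ consist of the $m$ nodes that can be reached most cheaply from $s$ by a path of length at most $L/2$. Let $r_s\le\infty$ be the largest of these $m$ costs. Open a set of $O(m\log n)$ nodes that meets every $N(s)$; a random set will do. Now $s$ can be attached at the price $r_s$.

Call $s$ \emph{rich} if $S$ contains a path of length at most $L/2$ from $s$ to a node outside $N(s)$. Such a path costs at least $r_s$. Fix one for each rich source. By the previous step, each edge lies on fewer than $m$ of these paths. Hence the prices of the rich sources are at most $1$ each and sum to at most $m$. Sources attached in the first step also count as rich, with $r_s:=0$. For targets we obtain $N'(t)$ and $r'_t$ in the same way.

\begin{revC}
For every fixed $\eps>0$, we can compute in randomized polynomial time a subgraph of cost $\tO(n^\eps)\cdot\opt$ with distances at most $2L$, and a subgraph of cost $\tO(n^{1/2+\eps})\cdot\opt$ with distances at most $3L/2$.
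\end{revC}
\begin{proof}
The first claim was shown above. For the second, apply Lemma~\ref{lem:ellipsoid} to variables $x_e$ of weight $c(e)$, $u_s$ of weight $r_s/m$, and $u'_t$ of weight $r'_t/m$. Variables with a price above $1$ are omitted and read as $0$. The unknown vector indicates $S$, the rich sources and the rich targets. Its weight is at most $3$.

Given a point, compute $F$ by Lemma~\ref{lem:sample} with $\alpha=6m$. Suppose that some pair has $u_s,u'_t<1/3$ and $\dist_F(s,t)>L$. Let $K$ be the set of $s$-improving edges entering a node of $N(s)\cup N'(t)$, where the neighborhood of a terminal attached in the first step is empty. Then $x(K)\le1/3$, so the point violates
\[
u_s+u'_t+x(K)\ge1 .
\]
This inequality holds for the unknown vector. Indeed, let neither $s$ nor $t$ be rich. Every node of $P_{(s,t)}$ is within $L/2$ of one of its ends, and so lies in $N(s)\cup N'(t)$. As $\dist_F(s,t)>L$, the path contains an $s$-improving edge, which is in $K$.

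If there is no such pair, we buy $F$ and attach all sources with $u_s\ge1/3$ and all targets with $u'_t\ge1/3$. This costs $\tO(m)$ and makes all distances at most $3L/2$. Including the first two steps, the cost is $\tO(\rho m)$.
\end{proof}

The factor $3/2$ is a natural threshold.

\begin{lemma}\label{lem:dsf}
For $\sigma<3/2$, a $(\sigma,\gamma(n))$-approximation for directed network design with bounded distances yields a $\gamma(3n+2)$-approximation for directed Steiner forest.
\end{lemma}
\begin{proof}
Give the edges of the Steiner forest instance length $0$, and let $L=2$. All new edges have cost $0$. For each $v\in V$ add nodes $v^-,v^+$ and edges $(v^-,v),(v,v^+)$ of length $1$. For each $(s,t)\in V\times V$ that is not a demand, add $(s^-,t^+)$ with length $2$. Finally add nodes $p$ and $q$. Every node not of the form $v^-$ has an edge of length $0$ to $p$, and $p$ has an edge of length $2$ to every node. Every $v^-$ has an edge of length $2$ to $q$, and $q$ has an edge of length $0$ to every node not of the form $v^+$. Loops are omitted.

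The new edges settle all pairs except the pairs $(s^-,t^+)$ for demands $(s,t)$. A path for such a pair has distinct first and last edges, each of length at least $1$. If it is shorter than $3$, it uses no edge of length $2$. It then avoids $p$ and $q$ and contains an original $s$-$t$ path. Conversely, any original $s$-$t$ path gives distance $2$.
\end{proof}

We have not obtained the ratio $O(n^{1/2+\eps})$ without violation, and this remains open. By Lemma~\ref{lem:dsf}, achieving it with any violation below $3/2$ would give the same ratio for directed Steiner forest.

\end{document}
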